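\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\QQ{{\mathbb Q}}
\def\Y{{\mathbf Y}}
\def\YF{{\mathbf{YF}}}
\def\T{{\mathcal T}}
\def\E{{\mathcal E}}

\begin{document}

\title[Least rank growth of differential lattices]{Differential lattices grow at least as fast as $\Y^r$:\\
the lattice case of a conjecture of Stanley}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley conjectured that the $r$th power of Young's lattice has the smallest ranks of any $r$-differential poset. This is now known to fail for $r\geq 3$. We prove it for all $r$-differential lattices, in the stronger form that $\Y^r$ minimizes every gap between consecutive rank sizes. We also show that a differential lattice is either a product of Young and Young--Fibonacci lattices or has at least $2^n$ elements of rank $n$ for every $n$.
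\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $r\geq1$. A graded poset $P$ with a least element $\hat0$ and finite ranks $P_0,P_1,\ldots$ is called \emph{$r$-differential} when the following hold.
\begin{enumerate}[(D1)]
\item Each element has exactly $r$ more upper covers than lower covers.
\item Two distinct elements have as many common upper covers as common lower covers.
\end{enumerate}
Put $p_n=p_n(P):=|P_n|$ and $\Delta p_n:=p_n-p_{n-1}$, with $p_{-1}=0$. Let $D_n:\QQ P_n\to\QQ P_{n-1}$ take an element to the sum of its lower covers. The gaps $\Delta p_n$ have the following meaning.

\begin{theorem}[Stanley~\cite{S}]\label{Thm:Kernel}
In a differential poset $D_n$ is surjective, so that $\Delta p_n=\dim\ker D_n$.
\end{theorem}

The basic $1$-differential posets are Young's lattice $\Y$ and the Young--Fibonacci lattice $\YF$, which agree through rank $4$. Rank $n+1$ of $\YF$ consists of an element $1x$ for each $x$ of rank $n$, covering only $x$, and an element $2z$ for each $z$ of rank $n-1$, covering exactly the upper covers of $z$. The parameter $r$ adds under products, so $\Y^r$ is $r$-differential.

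Miller~\cite{M} proved that $\Delta p_n\geq1$ for $n\geq2$ in any differential poset. Gaetz and Venkataramana~\cite{GV} improved this to $\Delta p_n\geq 2r$ for $n\geq4$, and Nazir and Shah~\cite{NS} recently showed that $\Delta p_n$ outgrows every polynomial. Stanley and Zanello~\cite{SZ} obtained $p_n\gg n^ae^{2\sqrt{rn}}$, whereas $\log p_n(\Y^r)\sim\pi\sqrt{2rn/3}$. Behind these results stands

\begin{conjecture}[Stanley~{\cite[Problem 6]{S}}]\label{Conj}
Every $r$-differential poset $P$ has $p_n(P)\geq p_n(\Y^r)$ for all $n$.
\end{conjecture}

Dai, Deng, Shi, Wu and Yang~\cite{D} have disproved this at $n=4$ for every $r\geq3$. We show that it is true for every $r$ when $P$ is a lattice, and that it then holds gap by gap.

\begin{theorem}\label{Thm:Main}
Let $P$ be an $r$-differential lattice. Then for all $n\geq0$,
\[\Delta p_n(P)\geq\Delta p_n(\Y^r)\qquad\text{and hence}\qquad p_n(P)\geq p_n(\Y^r).\]
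Unless $P\cong\Y^r$, both inequalities are strict for every $n\geq5$.
\end{theorem}

The proof also classifies the lattices of slow growth.

\begin{theorem}\label{Thm:Gap}
Let $P$ be an $r$-differential lattice. Then either $P\cong\Y^{r-s}\times\YF^s$ for some $0\leq s\leq r$, or $p_n\geq2^n$ for all $n$. In particular, $\Y^r$ is the only $r$-differential lattice of subexponential growth.
\end{theorem}

Two special cases were known. Stanley~\cite{S} showed that $\Y^r$ is the only distributive $r$-differential lattice, and Byrnes~\cite{B} (see also Qing~\cite{Q}) showed that $\Y$ and $\YF$ are the only $1$-differential lattices. We do not settle Conjecture~\ref{Conj} for arbitrary posets with $r\leq2$, nor do we improve the Stanley--Zanello exponent outside the class of lattices.

As in \cite{MR,M,GV}, we follow chains of elements that have a single lower cover. What is new is a count of covers in the projective spaces that sit above the elements of a modular lattice. The count shows that once such chains begin to branch they must go on branching, and it splits the atoms into blocks that can be treated one at a time.

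\section{The proof}

From now on $P$ is an $r$-differential lattice. It is modular~\cite[\S1]{S}. The \emph{degree} $d(x)$ is the number of lower covers of $x$. An element $x$ of degree $1$ is a \emph{singleton}, and $x^-$ denotes its lower cover. The unqualified word \emph{cover} means upper cover.

\subsection{Counting covers}

Let $G_z$ be the set of covers of $z$, called \emph{points}, and let $\bar z$ be their join. The interval $[z,\bar z]$ is a finite complemented modular lattice, so it is the subspace lattice of a possibly reducible projective space on $G_z$; see~\cite[Ch.~IV]{Bi}. We recall what this means.

The \emph{line} through points $x\neq x'$ consists of the points below its \emph{top} $x\vee x'$. It is \emph{thin} if it has two points and \emph{thick} otherwise. The space $G_z$ is partitioned into subspaces called \emph{components}, two distinct points lying in the same component exactly when their line is thick. A component is either an \emph{isolated} point or is \emph{thick}. A thick component $K$ has an \emph{order} $q\geq2$ and a \emph{dimension} $m\geq1$: its lines have $q+1$ points and $|K|=1+q+\cdots+q^m$.

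Put $\delta(K):=q^m$, with $\delta:=1$ for an isolated point, and let $\delta_z(x)$ be the value of $\delta$ on the component of $x$ in $G_z$. For a line $\ell$, put
\[
\varepsilon(\ell):=\begin{cases}\delta_z(x)+\delta_z(x')&\text{if $\ell=\{x,x'\}$ is thin,}\\
q^m+q^{m-1}&\text{if $\ell$ lies in a thick component $K$ as above.}\end{cases}
\]
Passing to the quotient by $x$, or by $\ell$, lowers the number of points by $\delta_z(x)$, or by $\varepsilon(\ell)$.

Given $z\lessdot x$, call a point of $G_x$ \emph{$z$-old} if it is the top of a line of $G_z$, that is, if it lies below $\bar z$. The other points are \emph{$z$-new} and form a set $N(z,x)$. A cover of $x$ is a singleton if and only if it is $z$-new for every $z\lessdot x$. The following facts are immediate from the geometry and will often be used without mention.
\begin{enumerate}[(F1)]
\item The $z$-old points form a subspace of $G_x$, namely the quotient of $G_z$ by $x$. So a line with a $z$-new point has at most one $z$-old point.
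\item The components of this subspace are the copies $C\vee x$ of the components $C\not\ni x$ of $G_z$, together with the quotient $K/x$ if $x$ lies in a thick component $K$. Here $K/x$ is a point if $K$ is a line, and otherwise has the order of $K$ and one dimension less. These \emph{old components} lie in distinct components of $G_x$.
\item A thick component of $G_x$ with a $z$-new point has at least two of them. If it also contains a thick old component $C$ of order $q$, then it has order $q$ and at least $(q-1)|C|+1$ points that are $z$-new. In particular, if $|N(z,x)|\leq1$, then the old components are components of $G_x$ and the new point, if any, is isolated.
\end{enumerate}

For a line $\ell$ of $G_z$ with top $y$ and a point $x\in\ell$, let $\lambda_\ell(x)$ be the number of lines of $G_x$ that join $y$ to points of $N(z,x)$. We say that the tops of these lines \emph{arise at $x$}.

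\begin{lemma}\label{Lem:Count}
Let $z\in P$. In {\rm(ii)} and {\rm(iii)}, let $\ell$ be a line of $G_z$ with top $y$.
\begin{enumerate}[(i)]
\item $|N(z,x)|=d(x)-d(z)+\delta_z(x)$ for each $x\in G_z$.
\item A lower cover of $y$ outside $\ell$ is the top of a line of $G_t$ missing $z$, for some $t\lessdot z$ such that all points of $\ell$ are $t$-old. Thus $d(y)=|\ell|$ if $\ell$ has a $t$-new point for each $t\lessdot z$, for instance if $\ell$ contains a singleton.
\item A cover of $y$ that arises at $x\in\ell$ is $x'$-new for all other $x'\in\ell$, and
\begin{equation}\label{Eq:Master}
\sum_{x\in\ell}\lambda_\ell(x)\leq d(y)-d(z)+\varepsilon(\ell).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Of the $d(x)+r$ covers of $x$, exactly $d(z)+r-\delta_z(x)$ are $z$-old.

(ii) If $e\lessdot y$ and $e\not\geq z$, then $t:=e\wedge z\lessdot z$. For $x\in\ell$, the element $e\wedge x$ is a point of $G_t$ whose join with $z$ is $x$. These points are distinct and lie below $e$.

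(iii) A cover $w$ that arises at $x$ lies above some $v\in N(z,x)$, so $w\not\leq\bar z$. Suppose that $w$ also arises at $x'$, from $v'\in N(z,x')$. Then $v\wedge v'$ is a lower cover of $v$ that lies above $z$ and differs from $x$, although $v$ is $z$-new. So $w$ does not arise at $x'$. Every $x'$-old cover of $y$ lies below $\bar z$ or arises at $x'$, so $w$ is $x'$-new. Finally, $d(z)+r-\varepsilon(\ell)$ of the $d(y)+r$ covers of $y$ lie below $\bar z$, which gives~\eqref{Eq:Master}.
\end{proof}

The parameter $r$ has disappeared from these formulas. We record two special cases of~\eqref{Eq:Master}.

\begin{corollary}\label{Cor:Plane}
Let $\ell$ be a line with top $y$ in a component of $G_z$ of order $q$ and dimension at least $2$. Let $\ell_0$ be the set of $x\in\ell$ for which the component of $y$ in $G_x$ has no $z$-new point. Then
\[\sum_{x\in\ell}d(x)+(q-1)\sum_{x\in\ell_0}|N(z,x)|\leq d(z)+q\,d(y).\]
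\end{corollary}

\begin{proof}
The component of $y$ in $G_x$ has order $q$, so $\lambda_\ell(x)\geq|N(z,x)|/q$. For $x\in\ell_0$ we have $\lambda_\ell(x)=|N(z,x)|$. Substitute into~\eqref{Eq:Master}, multiply by $q$, and use Lemma~\ref{Lem:Count}(i).
\end{proof}

Call a thin line $\{y,v\}$ of $G_x$ \emph{tame at $v$} if its top $w$ has degree $2$ and no line of $G_v$ through $w$ contains two points of $N(x,v)$.

\begin{corollary}\label{Cor:Tame}
If $\ell=\{y,v\}\subseteq G_x$ is tame at $v$, then $\lambda_\ell(y)\leq\delta_x(y)+2-d(v)$. If also $d(v)=d(x)$ and $d(y)\geq3$, then the component of $y\vee v$ in $G_y$ contains at least $d(y)-1$ points of $N(x,y)$.
\end{corollary}

\begin{proof}
The first claim is~\eqref{Eq:Master} with $\lambda_\ell(v)=|N(x,v)|$. When $d(v)=d(x)$ it reads $\lambda_\ell(y)\leq|N(x,y)|-d(y)+2$. So the component contains some number $h>0$ of points of $N(x,y)$, and $\lambda_\ell(y)\geq|N(x,y)|-h+1$.
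\end{proof}

\subsection{Branching}

Every thick component of $G_{\hat0}$ will be called \emph{regular}. For a singleton $z$, a thick component $K$ of $G_z$ is \emph{regular} if it contains both a singleton and a non-singleton $x_0$, subject to one more condition when $K$ is a line: either $d(x_0)=|K|$, or $K$ contains all singletons of $G_z$.

\begin{proposition}\label{Prop:Branch}
Let $x$ be a singleton in a regular component $K$ of $G_z$, and let $K'$ be the component of $G_x$ containing $K/x$. Then $K'$ is regular, has the same dimension as $K$, and contains at least $\delta(K)$ of the $\delta(K)+1-d(z)$ singletons that cover $x$.
\end{proposition}

\begin{proof}
Let $q$ be the order of $K$, and suppose first that $\dim K\geq2$. Take a line $\ell\subseteq K$ through $x$, passing also through $x_0$ if $z\neq\hat0$. Its top has degree $q+1$. If $x\in\ell_0$, then Corollary~\ref{Cor:Plane} gives
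\[q+1+d(z)+(q-1)q^2\leq d(z)+q(q+1),\]
which is false. So $K'$ has at least $\delta(K)$ new points by (F3), and there are too few new points for its dimension to exceed that of $K$.

Now let $K$ be a line with top $y$. Then $d(y)=q+1$, and $K'$ consists of $y$ and at most $q+1$ singletons. Suppose that $K'$ has dimension at least $2$ and order $q'$. Corollary~\ref{Cor:Plane}, applied to a line through $y$, gives $q+1+q'\leq1+q'(q'+1)$. This contradicts $q'^2+q'\leq q+1$. So $K'$ is a line or equals $\{y\}$. Put $b:=\delta_x(y)$ and $H:=N(x,y)$, so that $|H|=q+b$.

It suffices to prove $b\geq q$. Regularity then follows, because if a singleton lies outside $K'$ we have $b=q$ and $d(y)=|K'|$. Assume that $b<q$. Then some component $C\neq K'$ of $G_x$ contains a singleton.

\smallskip\noindent\emph{Claim. Each such $C$ contains a singleton $v$ for which $\{y,v\}$ is tame at $v$.}
\smallskip

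For every singleton $v\in C$ we have $d(y\vee v)=2$ and $|N(x,v)|=\delta(C)$. So the claim is clear if $C$ is a point. Otherwise let $q'$ be the order of $C$. If $\dim C\geq2$, take a line $\ell\subseteq C$ through a singleton. It contains at least two singletons, and Corollary~\ref{Cor:Plane} gives $|\ell_0|\leq1$. For a singleton $v\in\ell\setminus\ell_0$, all of $N(x,v)$ lies in the component containing $C/v$, by (F3). That component misses $y\vee v$, so $v$ will do.

Suppose then that $C$ is a line, with top $y'$, and that none of its singletons will do. For each of them, two points of $N(x,v)$ lie outside the component of $y'$, so $\lambda_C(v)\geq\min(3,q')$. There are at least $q'$ singletons in $C$, every point has $\lambda_C\geq1$, and the bound in~\eqref{Eq:Master} is $2q'+1$. Hence $q'=2$ and $C$ consists of two singletons and a non-singleton $o$ with $\lambda_C(o)=1$. Write $o=x\vee c$ with $c\in G_z\setminus K$.

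For the line $\{x,c\}$, the covers of $o$ that arise at $c$ belong to $N(x,o)$, so they lie on one line through $y'$. They are $c$-old and $y'$ is $c$-new, so $\lambda_{\{x,c\}}(c)\leq1$. In $G_c$ the point $o$ lies on the thick old line $K\vee c$. If its component had $z$-new points, they would fill at least two lines through $o$. It follows that $|N(z,c)|\leq1$. By Lemma~\ref{Lem:Count}(i), $d(z)=1$ and $c$ is an isolated singleton.

Regularity now gives $d(x_0)=q+1$. The line $\{x_0,c\}$ is tame at $c$. By Corollary~\ref{Cor:Tame}, at least $q$ of the $2q$ points of $N(z,x_0)$ lie outside the component of $y$, so $\lambda_K(x_0)\geq q+1$. The bound in~\eqref{Eq:Master} for $K$ is $2q+1$, so $\lambda_K(x)=1$. Thus every singleton covering $x$ lies in $K'$, a contradiction. This proves the claim.

\smallskip
By the claim and Corollary~\ref{Cor:Tame}, for each such $C$ the component of $G_y$ containing $C\vee y$ contains at least $q$ points of $H$. If $K'$ is a line, its top lies outside that component, so $\lambda_{K'}(y)\geq q+1$. But~\eqref{Eq:Master} gives $\lambda_{K'}(y)+b\leq2b+1$, contrary to $b<q$.

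So $K'=\{y\}$ and $|H|=q+1<2q$. There is then just one $C$, and it contains all $q+1-d(z)$ singletons. It is thick, of order $q'$ say, and $(q'-1)|C|+1\leq q+1$ by (F3). Therefore $q'=2$, $d(z)=1$, and $C$ consists of $q\geq3$ singletons. Moreover $(C\vee y)\cup H$ is a component of $G_y$ of order $2$ in which $C\vee y$ is a hyperplane.

Let $x'\in K\setminus\{x\}$. The covers of $y$ that arise at $x'$ lie in $H$ and are $x'$-old. The points of $C\vee y$ are $x'$-new, and every line in the component meets $C\vee y$. So exactly one cover $w(x')$ arises at $x'$, and its degree is at least $1+|N(z,x')|=d(x')+q$. Choose $x_1\in K\setminus\{x,x_0\}$. By Lemma~\ref{Lem:Count}(ii),(iii), the line through $w(x_0)$ and $w(x_1)$ has a top of degree $3$. Corollary~\ref{Cor:Plane} gives
\[(q+2)+(q+1)+2\leq(q+1)+6,\]
which contradicts $q\geq3$.
\end{proof}

An isolated atom $a$ is covered by exactly two singletons $a_1,a_2$. Call $a$ \emph{plain} if they are isolated in $G_a$. Otherwise, by (F1) and (F2), their component is a line $\{a_1,a_2,a\vee b\}$ for some isolated atom $b$. This line is regular, and we say that $a$ is \emph{linked to} $b$.

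\begin{proposition}\label{Prop:Link}
If $a$ is linked to $b$, then $b$ is linked to $a$.
\end{proposition}

\begin{proof}
Suppose not. Then $x:=a\vee b$ is isolated in $G_b$. Put $y:=a_1\vee a_2$ and $v_i:=x\vee b_i$, so that $d(y)=3$ and $d(x)=d(v_i)=2$. By Lemma~\ref{Lem:Count}(i),(iii) there is a singleton $s$ with
\[N(a,x)=\{v_1,v_2,s\}\qquad\text{and}\qquad N(b,x)=\{y,s\}.\]
By (F1) and (F2), the component of $y$ in $G_x$ is either $\{y\}$ or, after renumbering, the line $\ell=\{y,s,v_1\}$.

Let $v_i$ lie outside this component. We check that $\{y,v_i\}$ is tame at $v_i$. Its top has degree $2$ by Lemma~\ref{Lem:Count}(ii). The component of $v_i$ has no $b$-new point by (F3), so $|N(x,v_i)|=\delta_b(b_i)$. This is $1$ if $b$ is plain. Otherwise it is $2$, and by Proposition~\ref{Prop:Branch} the two singletons covering $b_i$ lie outside the component of $v_i$ in $G_{b_i}$. Their joins with $v_i$ are then the two points of $N(x,v_i)$. These are $b_i$-old while $y\vee v_i$ is $b_i$-new, so the three are not collinear.

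By Corollary~\ref{Cor:Tame}, the component of $y\vee v_i$ in $G_y$ contains at least two of the $1+\delta_x(y)$ points of $N(x,y)$. If $y$ is isolated, this holds for $i=1$ and $i=2$. That requires four new points, whether the two components differ or, by (F3), coincide, and there are only two. In the other case at most one point of $N(x,y)$, and hence none, lies in the component of the top of $\ell$. Then $\lambda_\ell(y)=3$ and $\lambda_\ell(s),\lambda_\ell(v_1)\geq1$, while the bound in~\eqref{Eq:Master} is $4$.
\end{proof}

\subsection{Blocks}

The $r$ atoms are now partitioned into \emph{blocks} of three kinds: thick components of $G_{\hat0}$, linked pairs, and single plain atoms. The next two lemmas serve to separate the blocks. They hold in any locally finite modular lattice with a least element.

Say that $x$ \emph{avoids} an atom $c$ if $c\leq w\vee x$ implies $c\leq w$, for all $w$. The elements avoiding $c$ evidently form an order ideal that is closed under joins.

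\begin{lemma}\label{Lem:Avoid}
Let $z$ avoid $c$, and let $v\neq z\vee c$ cover $z$. Then $v$ avoids $c$ if and only if $v$ and $z\vee c$ lie in different components of $G_z$.
\end{lemma}

\begin{proof}
A third point $w$ on their line has $c\leq w\vee v$ and $c\not\leq w$. Conversely, suppose that $c\leq w\vee v$ and $c\not\leq w$. Since $z$ avoids $c$, we may replace $w$ by $w\vee z$. Then $w\lessdot w\vee v$, and $w\wedge(v\vee c)$ is a third point on the line.
\end{proof}

Recall that $x_1,\ldots,x_m$ are \emph{independent} if each meets the join of the others in $\hat0$. The join map $\prod[\hat0,x_i]\to P$ is then a rank-preserving lattice embedding~\cite[Ch.~III]{Bi}.

\begin{lemma}\label{Lem:Product}
Let $x_1,\ldots,x_m$ be independent, and let $e$ be a lower cover of their join that is not in the image of the join map. Then there are $i\neq i'$ and singletons $j\leq x_i$ and $k\leq x_{i'}$ such that the line of $G_{j^-\vee k^-}$ with top $j\vee k$ is thick.
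\end{lemma}

\begin{proof}
If $e$ were above all but one of the $x_i$, it would be in the image by modularity. So $e\not\geq x_i$ and $e\not\geq x_{i'}$ for some $i\neq i'$. Choose minimal elements $j\leq x_i$ and $k\leq x_{i'}$ that are not below $e$. They are singletons, and $e\wedge(j\vee k)$ is a point of the line that lies above neither $j$ nor $k$.
\end{proof}

For a block $A$, let $I_A$ be the set of elements that avoid all atoms outside $A$. Its set of atoms is $A$. Elements taken from different $I_A$ are independent, since the join of those from blocks other than $A$ avoids every atom of $A$. So the join map $\prod_AI_A\to P$ is a rank-preserving lattice embedding.

For $z\in I_A$, the joins $z\vee c$ with atoms $c\notin A$ form a subspace $O_z$ of $G_z$ with $r-|A|$ points. Call $z$ \emph{full} if its other $d(z)+|A|$ covers lie in $I_A$. By Lemma~\ref{Lem:Avoid}, this means that $O_z$ is a union of components. The element $\hat0$ is full.

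\begin{lemma}\label{Lem:Full}
Let all lower covers of $z\in I_A$ be full. If at most one singleton covering $z$ lies outside $I_A$, then $z$ is full.
\end{lemma}

\begin{proof}
Otherwise some thick line meets $O_z$ in exactly one point. For $t\lessdot z$ that point is $t$-old, and its old component lies in $O_z$ because $t$ is full. So the other points of the line are $t$-new for all $t$, and are singletons. There are at least two of them, and they lie outside $I_A$.
\end{proof}

\subsection{Plain atoms}

For $r=1$ the next result is Byrnes's theorem~\cite{B}. We cannot quote it, because $I_A$ is not known beforehand to be differential.

\begin{proposition}\label{Prop:Plain}
If $A$ consists of a plain atom $a$, then $I:=I_A$ is isomorphic to $\Y$ or $\YF$, and all its elements are full.
\end{proposition}

\begin{proof}
We show by induction on $n$ that $I$ agrees with $\Y$ or $\YF$ through rank $n$, and that its elements of rank less than $n$ are full. This holds for $n=2$ because $a$ is plain.

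For the inductive step it suffices to show that the non-singletons of $I$ of rank $n+1$, with their lower covers, are as in $\Y$ or $\YF$. Indeed, let $z\in I$ have rank $n$. Since its lower covers are full, each non-singleton cover of $z$ lies in $I$ or $O_z$. So by (D1), $z$ is covered by as many singletons as in $\Y$ or $\YF$. That number is at most one, so $z$ is full by Lemma~\ref{Lem:Full}, and the singleton, if any, lies in $I$.

Suppose first that $I$ agrees with $\Y$ through rank $n$. Let $\mu$ be a partition of $n+1$ with at least two lower covers in $\Y$. The join $y_\mu$ in $P$ of two of them covers both. It also covers any third one, which is the join of its meets with the first two. Every non-singleton of $I$ of rank $n+1$ is some $y_\mu$, so we are done unless some $y_\mu$ covers a partition $\nu\not\subseteq\mu$.

In that case every lower cover of $\mu$ meets $\nu$ in $t:=\mu\cap\nu$. So $\mu$ has only two lower covers, and the lower covers of $y_\mu$ form a thick line of $G_t$. By the same argument, the union of any two points of this line has only two removable boxes. Hence each removable box of $t$ is adjacent to all but at most one of the boxes added by the points of the line. A removable box is adjacent to at most two addable boxes, so $t$ is a staircase with three addable boxes. Thus $t=(2,1)$ and $n=4$, and the non-singletons of rank $5$ are those of $\YF$.

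Suppose next that $I$ agrees with $\YF$ through rank $n\geq5$. By Lemma~\ref{Lem:Count}(ii), it suffices to show that for each $x\in I$ of rank $n-1$ the set
\[L:=G_x\cap I=\{1x\}\cup\{2z:z\lessdot x\}\]
is a line. It is a union of components. For $z\lessdot x$, the line $\ell=G_z\cap I$ has top $2z$ and $\varepsilon(\ell)=|\ell|$, so the bound in~\eqref{Eq:Master} is $|\ell|+1$. Every term is positive, so $\lambda_\ell(x)\leq2$. As $N(z,x)=L\setminus\{2z\}$, the point $2z$ lies on at most two lines of $L$.

If $d(x)=1$ there is nothing to prove. If $d(x)\geq3$, then no $2z$ is isolated, and $1x$ is not isolated by Lemma~\ref{Lem:Count}(i). So all components of $L$ are thick, and the bound of two lines forces $L$ to be a line.

It remains to exclude the case where $d(x)=2$ and $L$ consists of three isolated points. Here $x=2s$ for a singleton $s$ of rank at least $2$, and $x$ covers $1s$ and $z:=2s^-$. The points of $L$ are
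\[R:=1x,\qquad S:=2(1s),\qquad T:=2z,\]
with $d(R)=1$, $d(S)=2$ and $d(T)\geq3$. Since $S$ is $z$-new and $T$ is $1s$-new, the elements $\alpha:=R\vee S$, $\beta:=S\vee T$ and $\gamma:=R\vee T$ have degree $2$. Below, degrees and the sizes of the sets $N$ are read off from Lemma~\ref{Lem:Count}.

\smallskip\noindent\emph{Step 1: the covers of $T$.}
We have $|N(x,S)|=1$ and $N(x,R)=\varnothing$, so $\{T,S\}$ is tame at $S$ and $\{T,R\}$ is tame at $R$. Corollary~\ref{Cor:Tame} for the first line shows that $\{\beta\}\cup N(x,T)$ is a line, with $d(T)$ points. It is therefore a component of $G_T$, and $\gamma$ is isolated in $G_T$. The same corollary for the second line then gives $|N(x,T)|\leq2$.

So $d(T)=3$, and the component is $\{\beta,w_1,w_2\}$, where $w_1$ and $w_2$ arise at the two lower covers of $T$ other than $x$. One of those is $1z$, and we number so that $w_1=T\vee11z$, which has degree $2$. The top $W$ of $\{\beta,w_1,w_2\}$ has degree $3$.

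\smallskip\noindent\emph{Step 2: the covers of $W$.}
Each point $p$ of this line has $|N(T,p)|=d(p)-1$. Write $N(T,\beta)=\{u_0\}$ and $N(T,w_1)=\{u_1\}$, choose $u_2\in N(T,w_2)$, and put $W_i:=W\vee u_i$. Put also $\kappa:=\beta\vee\gamma$ and $g_i:=w_i\vee\gamma$. By (F3),
\begin{equation}\label{Eq:Isolated}
W,\kappa,u_0\ \text{are isolated in }G_\beta,\qquad W,g_1,u_1\ \text{are isolated in }G_{w_1}.
\end{equation}
Since $11z$ is isolated in $G_{1z}$, it is covered by exactly one singleton. The join of that singleton with $w_1$ has degree $2$ and is $T$-new, so it is $u_1$. Hence $|N(w_1,u_1)|=1$. Also $d(W_1)=2$, because $W$ is $11z$-new. Thus $\{W,u_1\}$ is tame at $u_1$. As $W_0,W_2\in N(w_1,W)$, Corollary~\ref{Cor:Tame} shows that $W_0,W_1,W_2$ are three collinear points of $G_W$.

\smallskip\noindent\emph{Step 3: the covers of $\kappa$.}
Since $N(T,\gamma)=\varnothing$, the line $m:=\{\kappa,g_1,g_2\}$ is a component of $G_\gamma$. Its top is $V:=W\vee\gamma$. By Lemma~\ref{Lem:Count}(ii), the $g_i$ have degree $2$, the lower covers of $\kappa$ are $\alpha,\beta,\gamma$, and those of $V$ are $\kappa,g_1,g_2,W$. So $|N(\gamma,\kappa)|=3$, $|N(\gamma,g_i)|=2$, and
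\[\lambda_m(\kappa)+\lambda_m(g_1)+\lambda_m(g_2)\leq5.\]
By Lemma~\ref{Lem:Count}(iii) we have $g_1\vee u_1\in N(\gamma,g_1)$ and $\kappa\vee u_0\in N(\gamma,\kappa)$. By~\eqref{Eq:Isolated} each of these forms a thin line with $V$. So $\lambda_m(g_1)=2$ and $\lambda_m(\kappa)\leq2$. The other two points $p,p'$ of $N(\gamma,\kappa)$ therefore give a line $m':=\{V,p,p'\}$, which is a component of $G_\kappa$.

The top $Z$ of $m'$ has degree $3$. Indeed $p$ is $\gamma$-new, $V$ lies on no thick $\beta$-old line by~\eqref{Eq:Isolated}, and $V$ is $\alpha$-new because all its lower covers lie above $T$.

\smallskip\noindent\emph{Step 4: the covers of $V$.}
Since $|N(x,S)|=1$, the points $\alpha,\beta$ are isolated in $G_S$. So $|N(S,\alpha)|=1$, the point $\kappa$ is isolated in $G_\alpha$, and $|N(\alpha,\kappa)|=2$. This last set contains $V$, so $p$ and $p'$ are not both singletons. Say $d(p)\geq2$; then $N(\kappa,p)\neq\varnothing$. The bound in~\eqref{Eq:Master} for $m'$ is $3$, so $\lambda_{m'}(V)\leq2$. Hence the component of $Z$ in $G_V$ contains at least two of the three points of $N(\kappa,V)$.

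By~\eqref{Eq:Isolated}, $V$ and $W_1$ lie in different components of $G_W$. So the elements $V_i:=V\vee W_i$ are three collinear points of $G_V$. Now $V_0=V\vee(\kappa\vee u_0)$ is $\kappa$-old and lies outside the component of $Z$, by (F2). The point $V_1$ arises at $g_1\in m$, so it is $\kappa$-new, and then so is $V_2$ by (F1). Thus two points of $N(\kappa,V)$ lie outside the component of $Z$, a contradiction.
\end{proof}

\subsection{An order ideal}

We now choose an order ideal $J_A\subseteq I_A$ for each block $A$. For a plain atom, take $J_A:=I_A$.

Let $A$ be a thick component or a linked pair, and let $a\in A$. In the first case Proposition~\ref{Prop:Branch} supplies a regular component $K_a$ of $G_a$, and we let $a^*\in K_a$ be the top of some line of $A$ through $a$. If $A=\{a,b\}$, put $a^*:=a\vee b$ and $K_a:=\{a_1,a_2,a^*\}$.

Call $a$ \emph{good}. Recursively, if $t$ is good, call each singleton $x\in K_t$ good, let $K_x$ be the regular component of $G_x$ containing $K_t/x$, and put $x^*:=x\vee t^*\in K_x$. By Proposition~\ref{Prop:Branch}, all these $K_t$ have the same order $q_a$ and contain the same number $\delta_a:=\delta(K_a)$ of singletons. For $t\neq a$, every singleton covering $t$ is good. The lower covers of $x^*$ are $t^*$ and $q_a$ good elements.

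Let $\T_a$ consist of the good elements $t\geq a$ and the elements $t^*$. The rank generating function of $\T_a\setminus\{a^*\}$ is
\begin{equation}\label{Eq:Tree}
\frac{X+(\delta_a/q_a)X^3}{1-\delta_aX}.
\end{equation}
By Proposition~\ref{Prop:Branch} there are three possibilities:
\begin{enumerate}[(a)]
\item $A$ is a linked pair and $\delta_a=q_a=2$;
\item $A$ is a thick line and $\delta_a=q_a=\delta(A)+1$;
\item $A$ is thick, $\delta_a=\delta(A)$, and exactly one singleton $o_1$ covering $a$ is not good.
\end{enumerate}
In cases (a) and (b), put $\E_a:=\T_a$. In case (c), (F3) and Lemma~\ref{Lem:Count}(i) give a chain $a=o_0\lessdot o_1\lessdot o_2\lessdot\cdots$ of singletons with each $o_{i+1}$ isolated in $G_{o_i}$. For $i\geq1$ no other singleton covers $o_i$. We then put
\[\E_a:=\{x\vee o_i:x\in\T_a,\ i\geq0\}.\]
Finally, let $J_A:=\{\hat0\}\cup\bigcup_{a\in A}\E_a$.

\begin{lemma}\label{Lem:Ideal}
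In case {\rm(c)} the elements $x\vee o_i$ are distinct, and $x\vee o_i$ lies $i$ ranks above $x$. The sets $\E_a\setminus\{a^*\}$ are disjoint. The set $J_A$ is an order ideal of $I_A$, and all its singletons are full.
\end{lemma}

\begin{proof}
In case (c) we claim, for all good $t$ and all $i\geq0$, that $K_t\vee o_i$ is a copy of $K_t$ in $G_{t\vee o_i}$, and that $t\vee o_{i+1}$ is a point in a different component. By (F2), the claim for $(t,i)$ implies its first half for $(t,i+1)$. So only the second half needs proof, and we use induction on $t$ and then $i$. For $t=a$ it holds because $o_{i+1}$ is isolated. Let $x$ be a good cover of $t$. By (F2) and the claim for $(t,i)$, the points $x^*\vee o_i$ and $x\vee o_{i+1}$ lie in different components of $G_{x\vee o_i}$. The first belongs to $K_x\vee o_i$, which proves the claim.

Now work in the modular lattice of elements above $a$. By the case $i=0$ and Lemma~\ref{Lem:Avoid}, every $x\in\T_a$ avoids $o_1$ there, so $x$ and $o_i$ are independent. This gives the first assertion. By the claim and Lemma~\ref{Lem:Product}, the lower covers of $x\vee o_i$ that are above $a$ belong to $\E_a$. For $i\geq1$ every lower cover is above $a$, since its meet with $o_1$ has positive rank.

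In all three cases, therefore, an element below a member of $\E_a$ lies in $\E_a$ or below $a^*$. So $J_A$ is an order ideal. Each member of $\E_a\setminus\{a,a^*\}$ lies above a singleton of rank $2$, and all such singletons cover $a$. This gives disjointness.

The component $K_a$ misses $O_a$. By (F2) and induction, each good $t$ lies in $I_A$ and $K_t$ misses $O_t$, so that $K_t\subseteq I_A$. The $o_i$ lie in $I_A$ because they are isolated. Thus $J_A\subseteq I_A$. The singletons of $J_A$ are the good elements and the $o_i$, and all singletons covering them lie in $J_A$. So they are full by Lemma~\ref{Lem:Full}.
\end{proof}

\begin{proposition}\label{Prop:Ideal}
The join map identifies $\prod_AJ_A$ with an order ideal $J$ of $P$. If all atoms are plain, then $J=P$.
\end{proposition}

\begin{proof}
First take $z=\bigvee z_A\in J$ with every $z_A$ full, and suppose that all lower covers of $z$ lie in $J$. Then $z$ has $\sum_A(d(z_A)+|A|)=d(z)+r$ covers in the image of $\prod_AI_A$. By (D1), it has no others.

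Now take an element of $J$ of least rank having a lower cover outside $J$. Lemma~\ref{Lem:Product} gives blocks $A\neq B$ and singletons $j\in J_A$, $k\in J_B$ such that $j\vee k$ is the top of a thick line of $G_z$, where $z=j^-\vee k^-$. The first paragraph applies to $z$, so the whole line lies in the image of $\prod_AI_A$. In that product it has only two points, a contradiction. So $J$ is an order ideal.

If all atoms are plain, then by Proposition~\ref{Prop:Plain} the first paragraph applies to every $z\in J$. So $J$ contains all covers of its elements and equals $P$.
\end{proof}

\subsection{Comparing the gaps}

\begin{lemma}\label{Lem:Numbers}
Let $A$ be a block of $k$ atoms. Then $\Delta p_n(J_A)\geq\Delta p_n(\Y^k)$ for all $n$. Unless $J_A\cong\Y$, the inequality is strict for all $n\geq5$.
\end{lemma}

\begin{proof}
The number $\Delta p_n(\Y)$ counts partitions of $n$ with no part $1$. The number $\Delta p_n(\YF)$ has generating function $(1-X)/(1-X-X^2)$, so it counts compositions of $n$ with no part $1$. This settles $k=1$.

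For $k\geq2$ write $g_n:=\Delta p_n(\Y^k)$. We first give lower bounds $c_n\leq\Delta p_n(J_A)$. For a linked pair, $J_A$ has rank generating function $1+X^2+2(X+X^3)/(1-2X)$. So we may take $c_0=c_1=1$, $c_2=3$, and $c_n=5\cdot2^{n-3}$ for $n\geq3$.

Let $A$ be thick and put $\delta:=\delta(A)$, so that $\delta+1\leq k\leq2\delta-1$. By~\eqref{Eq:Tree} and Lemma~\ref{Lem:Ideal}, the rank generating function of $\E_a\setminus\{a^*\}$, multiplied by $1-X$, is
\[\frac{(1-X)(X+X^3)}{1-(\delta+1)X}\ \text{ in case (b)},\qquad
X^3+\frac{X+(\delta/q_a)X^3}{1-\delta X}\ \text{ in case (c)}.\]
Both series are coefficientwise at least $X^3+(X+X^3)/(1-\delta X)$. The rest of $J_A$ consists of $\hat0$ and at most $k$ elements $a^*$ of rank $2$. So we may take
\[\sum_nc_nX^n=1-X+k\,\frac{X+X^3}{1-\delta X},\]
and these numbers satisfy $c_n\geq\delta c_{n-1}$ for all $n\geq1$.

We prove $g_n\leq c_n$ by induction. Logarithmic differentiation of $(1-X)\prod_i(1-X^i)^{-k}$ gives
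\begin{equation}\label{Eq:Rec}
ng_n=\sum_{j=1}^n(k\sigma(j)-1)\,g_{n-j},
\end{equation}
where $\sigma(j)$ is the sum of the divisors of $j$. Put
\[\Sigma(\delta):=\sum_{j\geq1}\sigma(j)\delta^{-j}=\sum_{j\geq1}\frac j{\delta^j-1}.\]
Then $\Sigma(2)<11/4$ and $\Sigma(3)<1$, and $(2\delta-1)\Sigma(\delta)$ decreases with $\delta$, term by term.

Suppose that $\delta\geq3$. Then~\eqref{Eq:Rec} and the inductive hypothesis give $ng_n\leq k\Sigma(\delta)c_n<5c_n$, so $g_n<c_n$ for $n\geq5$. For smaller $n$ we have $g_0=c_0$ and $g_1=c_1$, and from $k\leq2\delta-1$ we get
\begin{align*}
g_2&=k(k+1)/2\leq k\delta=c_2,\\
g_3&=k(k^2+6k-1)/6\leq k(2\delta^2+4\delta-3)/3\leq k(\delta^2+1)=c_3,\\
g_4&=k(k+1)(k^2+13k+10)/24\leq k\delta(2\delta^2+11\delta-1)/6\leq k\delta(\delta^2+1)=c_4.
\end{align*}

If $\delta=2$, then $k=3$ and~\eqref{Eq:Rec} gives $ng_n\leq(3\Sigma(2)-1)c_n<8c_n$. For a linked pair we have $c_m\leq2^m$ for all $m$, so $ng_n\leq(2\Sigma(2)-1)2^n<8c_n$ for $n\geq3$. In both cases $g_n<c_n$ follows for $n\geq8$, and the following table covers $n\leq7$.
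\[
\begin{array}{cc|rrrrrrrr}
&n&0&1&2&3&4&5&6&7\\\hline
k=2&g_n&1&1&3&5&10&16&29&45\\
&c_n&1&1&3&5&10&20&40&80\\\hline
k=3&g_n&1&2&6&13&29&57&113&208\\
&c_n&1&2&6&15&30&60&120&240
\end{array}
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:Gap}]
Since $J$ is an order ideal, $D_n$ maps $\QQ J_n$ into $\QQ J_{n-1}$. By Theorem~\ref{Thm:Kernel},
\[\Delta p_n(P)=\dim\ker D_n\geq\Delta p_n(J).\]
Order the blocks linearly, and let $F_A$ and $Y_A$ be the rank generating functions of $J_A$ and $\Y^{|A|}$. Then
\[\sum_n\bigl(\Delta p_n(J)-\Delta p_n(\Y^r)\bigr)X^n=\sum_A(1-X)(F_A-Y_A)\prod_{B<A}F_B\prod_{B>A}Y_B.\]
By Lemma~\ref{Lem:Numbers} the right side has nonnegative coefficients. They are positive in all degrees $n\geq5$ unless every $J_A$ is isomorphic to $\Y$, and in that case $P\cong\Y^r$ by Proposition~\ref{Prop:Ideal}. Summing the gaps gives the statements about $p_n$, which proves Theorem~\ref{Thm:Main}.

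If all atoms are plain, then $P\cong\Y^{r-s}\times\YF^s$ by Propositions~\ref{Prop:Plain} and~\ref{Prop:Ideal}. For $s>0$ its rank sizes are at least the Fibonacci numbers. Otherwise some block has at least two atoms, each lying below at least $2^{n-1}$ good elements of rank $n\geq1$, and so $p_n\geq2^n$. This proves Theorem~\ref{Thm:Gap}.
\end{proof}

\end{document}
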